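\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{The entropy of degenerating convex $\mathbb{RP}^2$ structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang proved that the topological entropy of a convex projective surface tends to zero when Goldman's internal parameters diverge and the lengths of the pants curves stay in a compact subset of $(0,\infty)$. We find the rate: it is $(\log D-\log\log D+O(1))/D$, for an explicit function $D$ of the internal parameters. More generally, we give an explicit function of the Goldman parameters which is asymptotic to the entropy whenever the internal parameters dominate the lengths, with pinching allowed. For a minimal pants decomposition it is comparable to the entropy at every point of the deformation space. This identifies all sequences whose entropy tends to zero. The entropy estimates extend to Hitchin representations of every rank.
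\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed orientable surface of genus $g\geq2$, and $\mathfrak C(M)$ is the space of marked convex $\RP$ structures on it. A pants decomposition $\PP$ determines Goldman's coordinates on $\mathfrak C(M)$ \cite{Go}. Each curve of $\PP$ carries two boundary invariants and two twist-bulge parameters, and each pair of pants $P$ carries two internal parameters $s,t>0$. We write $\ell_1\leq\ell_2\leq\ell_3$, or $\ell_i(P)$, for the Hilbert lengths of the cuffs of $P$. Let $h$ be the topological entropy of the geodesic flow, which is $1$ for hyperbolic structures. Let $\LL$ be the least length of a \emph{typical} closed geodesic, meaning one that is not a multiple of a curve of $\PP$.

In a \emph{Goldman sequence}, the cuff lengths stay in a compact subset of $(0,\infty)$ and every pair $(s,t)$ leaves all compact subsets of $(0,\infty)^2$. Zhang \cite{Z1} proved that $\LL\to\infty$ and $h\to0$ along such sequences, and he extended this to Hitchin representations in \cite{Z2}. Nie \cite{Ni} found other sequences with $h\to0$. Martone and Zhang \cite{MZ} then proved the bounds
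\[\tfrac14\log2\leq hK\leq C\log(2+K/L),\]
where $L$ is the systole length and $K$ is the panted systole length (see Section \ref{straight}). They deduced a criterion for $h\to0$ when $L$ is bounded below. Along Goldman sequences their two bounds differ by an unbounded factor. Lejtreger and Lema \cite{LL} obtained entropy asymptotics for pairs of pants in a different regime, where the cuffs grow and the triple ratios are fixed.

We determine the rates in Zhang's theorem, and we give a version that needs no hypothesis on the structure. For each pair of pants $P$ of $\PP$, set
\[D_P=|\log s|+\frac12\Big|\log\frac{t}{1+s}\Big|,\qquad F_P=\frac32|\log s|+\Big|\log\frac{t}{1+s}\Big|,\]
\[w_i=\log\Big(2+\frac{D_P+\ell_3}{\ell_i}\Big),\qquad \Phi_P=2+\min\Big\{\frac{2D_P+\ell_3}{w_1+w_2},\ \frac{F_P+\ell_3}{w_1}\Big\}.\]
Note that $\frac32D_P\leq F_P\leq2D_P$. Following \cite{MZ}, we call $\PP=\{c_1,\dots,c_{3g-3}\}$ \emph{minimal} if each $c_i$ is a shortest simple closed geodesic disjoint from $c_1,\dots,c_{i-1}$. Every structure has a minimal pants decomposition.

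\begin{thm}\label{main}
There is a constant $C$, depending only on $g$, for which the following hold.
\begin{enumerate}
\item For every structure in $\mathfrak C(M)$,
\[\min_P\big(D_P-C(1+\ell_3(P))\big)\leq\LL\leq\min_P\big(F_P+C(1+\ell_3(P))\big).\]
If no pair of pants is glued to itself, $D_P$ can be replaced by $F_P$.
\item Along a Goldman sequence, with $D=\min_PD_P$,
\[h=\frac{\log D-\log\log D+O(1)}{D}.\]
\item Along any sequence with $D_P/(1+\ell_3(P))\to\infty$ for every $P$,
\[h\cdot\min_P\Phi_P\to1.\]
\item For every structure in $\mathfrak C(M)$ and every minimal pants decomposition for it,
\[C^{-1}\leq h\cdot\min_P\Phi_P\leq C.\]
\end{enumerate}
\end{thm}

The twist-bulge parameters are unrestricted. In (3) the cuffs may be pinched at any speed, and the condition $\ell_3=o(D_P)$ cannot be relaxed to $\ell_3=O(D_P)$ (Remark \ref{sharp}). Outside the range of (3), we determine $h$ only up to the factor $C$.

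The theorem has three consequences. The first is that $\LL$ does not determine the leading term of $h$.

\begin{cor}\label{cor1}
Suppose that no pair of pants is glued to itself. The limits of $h\LL/\log\LL$ along Goldman sequences form exactly the interval $[\frac32,2]$.
\end{cor}

The second says how much pinching is compatible with Zhang's conclusion.

\begin{cor}\label{cor2}
Suppose that the cuff lengths are bounded above and that every pair $(s,t)$ leaves all compact sets. Then $h\to0$ if and only if $\log(1/\ell_1(P))=o(D_P)$ for every $P$. The limits of $h$ along such sequences form exactly the interval $[0,\frac12]$.
\end{cor}

The third is a criterion for vanishing entropy with no assumption on the systole.

\begin{cor}\label{cor3}
Take any sequence in $\mathfrak C(M)$, and choose a minimal pants decomposition for each term. Then $h\to0$ if and only if
\[\min_P\frac{D_P+\ell_3(P)}{\log(2+1/\ell_1(P))}\to\infty.\]
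\end{cor}

Theorem \ref{hitchin} gives versions of (2), (3) and (4) for all Hitchin representations into $PSL(N,\mathbb R)$.

The proof rests on the curves $a^nb^m$ that wind $n$ times around one cuff of a pair of pants and $m$ times around another, in the pattern of a figure eight. Let $H$ be the supremum of $\log(nm)/\ell(a^nb^m)$ over all such curves in $M$. It is easy to see that $H\leq h$. Our main step is the converse
\[h\leq H+C\,\frac{\log(2+HK)}{K},\]
in which the coefficient of $H$ is $1$. To prove it, we record how a geodesic crosses a graph made of shortest paths. Apart from twisting around short loops, the record has bounded complexity per length $K$. The twisting is controlled by the distances between consecutive short loops. We then use total positivity to compute $\ell(a^nb^m)$.

The bound $H\leq h$ is in the spirit of the curvature-free collar lemma of \cite{BM}. The converse refines the entropy-systole inequalities of \cite{Sa,MZ}. It implies that some pair of pants carries a definite fraction of the entropy, which is a surface analogue of a theorem of Aougab, Clay and Hamed on graphs \cite{ACH}.

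Section \ref{prelim} collects the background. Section \ref{proofs} states the general theorems, derives the results above, and gives the proofs. A trace computation is deferred to Appendix \ref{app}.

\section{Preliminaries}\label{prelim}

Let $\Gamma=\pi_1(M)$. Commutation is transitive on $\Gamma\setminus\{1\}$, and two non-commuting elements freely generate a free group. We write $a^+,a^-\in\partial\Gamma$ for the attracting and repelling points of $a$. The notation $f\asymp f'$ means that $f/f'$ lies between two positive constants, and $f\sim f'$ means that $f/f'\to1$. Unless stated otherwise, constants depend only on $g$ and $N$.

\subsection{Hitchin representations}

A representation $\rho:\Gamma\to PSL(N,\mathbb R)$ is \emph{Hitchin} if it is a deformation of a Fuchsian representation composed with the irreducible representation of $PSL(2,\mathbb R)$. For $N=3$ these are the holonomies of convex $\RP$ structures \cite{CG}. We always put
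\[k=N-1.\]

We use the following results of Labourie \cite{La1} and Fock--Goncharov \cite{FG}. For $\gamma\neq1$, a lift of $\rho(\gamma)$ has eigenvalues $\lambda_1>\dots>\lambda_N>0$. Thus
\begin{equation}\label{length}
\ell(\gamma):=\tfrac12\log(\lambda_1/\lambda_N)=\tfrac12\log\big|\tr\rho(\gamma)\,\tr\rho(\gamma^{-1})\big|+O(1).
\end{equation}
There is also an equivariant \emph{positive} map $\xi$ from $\partial\Gamma$ to the space of flags. To state positivity, let $U_{>0}$ be the set of upper triangular unipotent matrices whose minors are all positive, apart from those that vanish by triangularity. Let $F^+$ and $F^-$ be the flags fixed by the upper and lower triangular matrices. Take distinct $x,y\in\partial\Gamma$ and either ordering of the line $\partial\Gamma\setminus\{x\}$. In a suitable basis, $\xi(x)=F^+$, $\xi(y)=F^-$, and
\begin{equation}\label{positive}
\xi(z)=u_zF^-\quad(z\neq x),\qquad u_z^{-1}u_{z'}\in U_{>0}\quad(z<z'),
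\end{equation}
with $u_z$ upper triangular unipotent. Moreover, $U_{>0}F^-=U_{>0}^{\,T}F^+$ \cite{Lu}.

The entropy is
\[h=\limsup_{T\to\infty}\frac1T\log\#\{\text{conjugacy classes }[\gamma]:\ell(\gamma)\leq T\}.\]
For $N=3$, $\ell$ is the Hilbert length and $h$ is the topological entropy (see \cite{Z1}). Potrie and Sambarino \cite{PS} proved that the corresponding growth rate for $\log(\lambda_1/\lambda_2)$ is $1$. In particular, $h\leq2$.

\subsection{Straight metrics}\label{straight}

Fix an auxiliary hyperbolic structure $M=\HH/\Gamma$. Segments, axes, geodesics and convexity refer to this structure, and all paths are piecewise geodesic. A \emph{straight metric} is a $\Gamma$-invariant metric $d$ on $\HH$, inducing the usual topology, such that $d(x,z)=d(x,y)+d(y,z)$ exactly when $y\in[x,z]$. We write $|p|$ for the $d$-length of a path $p$, and $|a|_x=d(x,ax)$. The minimum $\ell(a)=\min_x|a|_x$ is attained along the axis of $a$. The entropy is defined as above.

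The length function (\ref{length}) comes from a straight metric. By \cite{MZ}, there is a geodesic current $\mu$ with $i(\mu,\gamma)=\ell(\gamma)$ for all $\gamma$. It has no atoms and full support, since the masses of boxes are given by a continuous, strictly positive cross ratio \cite{La2,MZ}. As in \cite{BIPP}, let $d(x,y)$ be the mass of the set of lines meeting $[x,y]$. By Poincar\'e recurrence, almost every line through $x$ meets a second point of $\Gamma x$. There are only countably many such lines, so the lines through $x$ have mass zero. Hence $d$ is continuous and additive along segments. Full support gives positivity and the strict triangle inequality.

For a straight metric, define
\[K=\min\big\{\max\{\ell(a),\ell(b)\}:\text{ the axes of $a$ and $b$ cross}\big\}.\]
This is another description of the panted systole length of \cite{MZ}. Call $a$ and $b$ \emph{coherent} if $a^+,b^+,b^-,a^-$ are distinct and occur in this order around the circle.

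\begin{lem}\label{coherent}
If $a$ and $b$ are coherent, the axes of $ab$ and $ba$ cross at a point $z$, and $\ell(ab)=|a|_z+|b|_z$. For all non-commuting $a,b$ and all $x\in\HH$,
\begin{equation}\label{margulis}
|a|_x+|b|_x\geq K.
\end{equation}
\end{lem}

\begin{proof}
Write $a=r_1r_0$ and $b=r_0r_2$ as products of hyperbolic reflections, where the mirror of $r_0$ is the common perpendicular of the two axes. By coherence, it separates the other two mirrors. So it meets the axis of $ab=r_1r_2$ at a point $z$, which lies between $b^{-1}z=r_2z$ and $az=r_1z$. This gives the formula. The axis of $ba=r_0(ab)^{-1}r_0$ also contains $z$. It differs from the axis of $ab$ because $a$ and $b$ do not commute.

Inequality (\ref{margulis}) is clear if the axes of $a$ and $b$ cross. Otherwise $a$ is coherent with $b$ or $b^{-1}$, and the first statement applies.
\end{proof}

Let $\delta(x)=\min_{a\neq1}|a|_x$. If $\delta(x)<K/2$, then by (\ref{margulis}) all $a$ with $|a|_x<K/2$ lie in one maximal cyclic subgroup $\Gamma_x$. A shortest essential loop at a point is simple, so $\delta(x)$ is attained by a generator of $\Gamma_x$.

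\subsection{Pairs of pants}

Pairs of pants in $M$ are embedded, $\pi_1$-injective, and taken up to isotopy. A \emph{pants pair} for $P$ is a basis $(a,b)$ of $\pi_1(P)$ such that $a$, $b$ and $ab^{-1}$ represent the three cuffs. Then $(b,a)$ and $(a^{-1},b^{-1})$ are also pants pairs. The three figure eight curves of $P$ are $ab$, $a^2b^{-1}$ and $ab^{-2}$. In the usual ping-pong picture, for one ordering of $\partial\Gamma\setminus\{a^+\}$ and all $m\geq1$,
\begin{equation}\label{order}
a^-<a^{-1}b^+<b^{-m}a^+<b^-<b^+<b^ma^+<ab^+.
\end{equation}
A positive word $v$ involving both letters has $a^-<v^-<b^-$ and $b^+<v^+$. So $v$ is coherent with $a$ and with $b$. With $(a,b)$ ranging over the pants pairs for $P$, define
\[\Lambda_P=\min_{(a,b)}\ell(ab),\qquad H_P=\max_{(a,b)}\ \sup_{n,m\geq1}\frac{\log(nm)}{\ell(a^nb^m)}.\]

\begin{lem}\label{pants}
Let $(a,b)$ be a pants pair for $P$, and let $n,m\geq1$.
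\begin{enumerate}
\item $\ell(a^nb^m)$ increases with $n$ and $m$, and is at least $n\ell(a)+m\ell(b)$.
\item $\ell_3(P)\leq\Lambda_P\leq\ell(a^nb^m)\leq2\max\{n,m\}\Lambda_P$.
\item $(\log2)/\Lambda_P\leq H_P\leq h$.
\item Every non-peripheral closed geodesic in $P$ has length at least $\Lambda_P$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{coherent}, $\ell(ab)\geq\ell(a)+\ell(b)$. By the same lemma, inserting a letter into a positive word involving both letters raises its length by at least the length of that letter. This proves (1).

Since $\ell(ab)=|a|_z+|b|_z$, a word in which $a^{\pm1}$ and $b^{\pm1}$ each occur at most $n$ times has length at most $n\ell(ab)$. This gives (2), and with $n=m=2$ the first inequality of (3).

The words $a^{i_1}b^{j_1}\cdots a^{i_r}b^{j_r}$ with $1\leq i_q\leq n$ and $1\leq j_q\leq m$ represent at least $(nm)^r/r$ conjugacy classes. Inserting letters turns each of them into $(a^nb^m)^r$, so each has length at most $r\ell(a^nb^m)$. Letting $r\to\infty$ gives $H_P\leq h$.

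For (4), embed $P$ in the sphere and assume that the geodesic $\eta$ is primitive. Its image is a connected graph of length $|\eta|$ with even valences, and the cuffs lie in three different faces. The faces can be two-coloured, so two of these three have edge-disjoint boundary circuits $\alpha,\beta$. Let $p$ be a shortest path in the graph from $\alpha$ to $\beta$. Collapsing $\alpha$ and $\beta$ leaves a graph with even valences, which has no separating edge. So there are two edge-disjoint paths between them, possibly constant, and $|\alpha|+|\beta|+2|p|\leq|\eta|$. Pushing $\alpha$ and $\beta$ into their faces shows that one of $\alpha p\beta^{\pm1}p^{-1}$ is homotopic to a figure eight.
\end{proof}

A \emph{multicurve} $\CC$ is a possibly empty set of disjoint simple closed geodesics. Its \emph{pieces} are the components of $M$ cut along $\CC$.

\begin{lem}\label{graph}
There is an absolute constant $C_0$ with the following property. If a connected finite graph of length $R$ in a piece $Y$ carries a non-cyclic subgroup of $\pi_1(Y)$, then $Y$ contains a pair of pants $P$ with $\Lambda_P\leq C_0R$.
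\end{lem}

\begin{proof}
Choose a spanning tree. Two of the remaining edges give non-commuting elements, so there is a $\pi_1$-injective subgraph of rank two without vertices of valence one. Its regular neighbourhood is a pair of pants or a one-holed torus, and so contains a pair of pants. Up to homeomorphism there are finitely many such thickened graphs. In each, fix an edge loop homotopic to a figure eight of that pair of pants.
\end{proof}

\subsection{The Goldman parameters}

The following proposition is all that we need from Goldman's construction. It is proved in Appendix \ref{app}, where $s$ and $t$ are recalled.

\begin{prop}\label{goldman}
Let $N=3$, and let $(a,b)$ be any pants pair for a pair of pants $P$ of $\PP$. Up to errors $O(1+\ell_3(P))$,
\[\ell(ab)=F_P,\qquad\ell(a^2b)=F_P,\qquad\ell(a^2b^2)=2D_P.\]
\end{prop}

\section{Main results and proofs}\label{proofs}

\subsection{The general theorems and their consequences}

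Let $0\leq\eps\leq1$. A multicurve $\CC$ is \emph{$\eps$-separated} if $\ell(c)\leq\eps\,d(\tilde c,\tilde c')$ whenever $\tilde c\neq\tilde c'$ are lifts of curves $c,c'\in\CC$. The empty multicurve is $0$-separated. Let $H_\CC$ be the supremum of $H_P$ over all pairs of pants contained in pieces of $\CC$.

\begin{thm}\label{general}
For every straight metric and every $\eps$-separated multicurve $\CC$,
\[H_\CC\leq h\leq(1+4\eps)H_\CC+C\,\frac{\log(2+H_\CC K)}{K},\]
where $C$ depends only on $g$. Moreover, $h\asymp H_\emptyset$.
\end{thm}

Now take a Hitchin representation. For a cuff $a$ of a pair of pants $P$, put $w(a)=\log(2+\Lambda_P/\ell(a))$. Define
\begin{align*}
\Delta_P&=\min_{(a,b)}\min\big\{\tfrac12\ell(a^kb^k),\ \ell(a^kb)\big\},\\
\Theta_P&=k+\min_{(a,b)}\min\Big\{\frac{\ell(a^kb^k)}{w(a)+w(b)},\ \frac{\ell(a^kb)}{w(a)}\Big\}.
\end{align*}
These depend on the lengths of finitely many curves in $P$.

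\begin{thm}\label{hitchin}
Consider Hitchin representations into $PSL(N,\mathbb R)$, and let $P$ range over the pairs of pants of $\PP$.
\begin{enumerate}
\item If the cuff lengths stay in a compact subset of $(0,\infty)$ and $\Delta=\min_P\Delta_P\to\infty$, then $h\Delta=\log\Delta-\log\log\Delta+O(1)$. The error term depends on the compact set.
\item If $\Lambda_P/(1+\ell_3(P))\to\infty$ for every $P$, then $h\cdot\min_P\Theta_P\to1$.
\item For every representation for which $\PP$ is minimal, $h\cdot\min_P\Theta_P\asymp1$.
\end{enumerate}
\end{thm}

The hypothesis of (1) holds when the boundary invariants stay in a compact subset of the open Weyl chamber and the internal parameters of \cite{Z2} diverge in every pair of pants. Indeed, that paper proves $\LL\to\infty$ for these sequences.

We will use the function
\[\Psi(x,y)=1+\frac{x}{\log(2+x/y)}.\]
It increases in both variables, and $\Psi(x,y)\asymp\Psi(x',y)$ whenever $1+x\asymp1+x'$. By Lemma \ref{pants}(2), $\Theta_P\asymp\Psi(\Lambda_P,\ell_1(P))$.

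\begin{proof}[Proof of (2), (3) and (4) of Theorem \ref{main}]
By Proposition \ref{goldman}, $\Delta_P=D_P+O(1+\ell_3)$ and $\Lambda_P=F_P+O(1+\ell_3)$. The first estimate gives (2). Under the hypothesis of (3), we have $\Lambda_P\sim F_P\asymp D_P$, and the numbers $w(a)$ differ by $O(1)$ from the numbers $w_i$, which tend to infinity. Hence $\Theta_P\sim\Phi_P$, which gives (3). Finally, $\Lambda_P\geq\ell_3$ implies that $1+\Lambda_P\asymp1+D_P+\ell_3$ for every structure. So $\Phi_P\asymp\Psi(D_P+\ell_3,\ell_1)\asymp\Theta_P$, which gives (4).
\end{proof}

\begin{proof}[Proof of the corollaries]
In Corollary \ref{cor1}, $h\LL/\log\LL\sim\min F_P/\min D_P\in[\frac32,2]$. To obtain every value, use the same $(s,t)$ in all pairs of pants and prescribe the limiting ratio of $|\log s|$ to $|\log(t/(1+s))|$.

In Corollary \ref{cor2}, Theorem \ref{main}(3) applies. We have $\Phi_P\geq2$, and $\Phi_P\to\infty$ exactly when $w_1=o(D_P)$. If all $D_P$ equal $D$ and all cuffs have length $e^{-\theta D}$, then $h\to\theta/(1+2\theta)$. Cuffs of length $e^{-D^2}$ give $h\to\frac12$.

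Corollary \ref{cor3} follows from Theorem \ref{main}(4), since $\Psi(x,y)\to\infty$ if and only if $x/\log(2+1/y)\to\infty$.
\end{proof}

\begin{remark}
As in \cite{Z1}, one may allow $M$ to have boundary in (1), (2) and (3) of Theorem \ref{main}. The surface embeds in its convex projective double \cite{Go}, and mirror pairs of pants have the same holonomy. The upper bounds for $h$ follow from those for the double. The lower bounds for $h$, and the proof of (1), only involve curves in $M$.
\end{remark}

\subsection{Lengths of arcs and proof of (1) of Theorem \ref{main}}

\begin{lem}\label{arcs}
Let $\alpha,\beta$ be essential simple closed curves in a piece $Y$, and let $p$ be a path in $Y$.
\begin{enumerate}
\item Suppose that $\alpha$ and $\beta$ are disjoint, and that $p$ joins them and meets them only at its ends. If they bound an annulus, suppose that $p$ runs outside it. Then $Y$ contains a pants pair with
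\[\ell(a^nb^m)\leq2|p|+n|\alpha|+m|\beta|\qquad(n,m\geq1).\]
\item Suppose that $p$ meets $\alpha$ exactly at its two ends, leaves and returns on the same side, and is not homotopic into $\alpha$ relative to its ends. Then $Y$ contains a pants pair represented by $\alpha$ and by a loop of length at most $|p|+|\alpha|$ based on $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Proof of (1). The image of $p$ contains an embedded arc from $\alpha$ to $\beta$. A regular neighbourhood of its union with $\alpha\cup\beta$ is a three-holed sphere. If the third boundary curve bounded a disc, the arc would lie in an annulus bounded by $\alpha$ and $\beta$. This is excluded, so the neighbourhood is $\pi_1$-injective.

Proof of (2). In the graph $\alpha\cup p$, choose a forest of shortest paths from the vertices to $\alpha$. Each other edge $e$ of $p$, extended along the forest, gives a path $p_e$ from $\alpha$ to $\alpha$ with $|p_e|\leq|p|$. Up to homotopy $p$ is a concatenation of such paths, so some $p_e$ is not homotopic into $\alpha$.

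The image of $p_e$ is an embedded arc, or a circle joined to $\alpha$ by a possibly trivial arc. It is attached on one side of $\alpha$, so a regular neighbourhood of $\alpha\cup p_e$ is a three-holed sphere. A second boundary curve is represented by $p_e$, closed up along $\alpha$ if necessary. This loop is not a power of the primitive element $\alpha$. So the two do not commute, and the neighbourhood is $\pi_1$-injective.
\end{proof}

In particular, let $p$ be an essential arc in $P$ between two boundary curves, possibly equal and not necessarily geodesic, of length at most $l$. Then
\begin{equation}\label{arcbound}
|p|\geq\Delta_P-(k+1)l.
\end{equation}

\begin{proof}[Proof of (1) of Theorem \ref{main}]
We use Proposition \ref{goldman}. Figure eights give the upper bound. A typical geodesic inside $P$ has length at least $\Lambda_P$, by Lemma \ref{pants}(4). Any other typical geodesic is cut by $\PP$ into essential arcs, and by (\ref{arcbound}) an arc in $P$ has length at least $D_P-O(1+\ell_3(P))$. If no pair of pants is glued to itself, there are at least two arcs, and $2D_P\geq F_P$.
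\end{proof}

\subsection{Distances between short loops}

Until the end of Section \ref{counting}, fix a straight metric and an $\eps$-separated multicurve $\CC$, and write $H=H_\CC$.

\begin{lem}\label{barbell}
Let $\alpha,\beta$ be essential simple closed curves in a piece of $\CC$ that are disjoint or equal. Let $p$ be a path in this piece from $\alpha$ to $\beta$ such that $\alpha$ and $p\beta p^{-1}$ do not commute. Then for all $n,m\geq1$,
\[\log(nm)\leq H\big(2|p|+4n|\alpha|+4m|\beta|\big).\]
\end{lem}

\begin{proof}
Pushing $\beta$ off itself changes lengths arbitrarily little, so assume that the curves are disjoint. Let $Z$ be the annulus that they bound, or $Z=\alpha\cup\beta$ if there is none. If some excursion of $p$ outside $Z$ joins $\alpha$ to $\beta$, Lemma \ref{arcs}(1) gives the inequality.

Otherwise $Z$ is an annulus, and a subpath $p'$ of $p$ crosses it. Since $p$ is not homotopic into $Z$, some excursion $q$ is not homotopic into $Z$ either. By symmetry, assume that both ends of $q$ lie on $\alpha$. Take the pants pair given by Lemma \ref{arcs}(2) for $q$. Then
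\[\ell(a^nb)\leq|q|+(n+1)|\alpha|.\]
We can also represent $a^m$ by following $\alpha$ to $p'$, crossing $Z$, going $m$ times around $\beta$, and returning. This gives
\[\ell(a^mb)\leq|q|+2|p'|+2|\alpha|+m|\beta|.\]
Add the inequalities $\log n\leq H\ell(a^nb)$ and $\log m\leq H\ell(a^mb)$, and use $|q|+|p'|\leq|p|$.
\end{proof}

\begin{prop}\label{thin}
If $\delta(x),\delta(y)<K/4$ and $\Gamma_x\neq\Gamma_y$, then for all $n,m\geq1$,
\[\log(nm)\leq H\big((2+8\eps)\,d(x,y)+8n\delta(x)+8m\delta(y)\big).\]
\end{prop}

\begin{proof}
Let $a,b$ generate $\Gamma_x,\Gamma_y$, and let $\alpha,\beta$ be the simple loops covered by $[x,ax]$ and $[y,by]$. For distinct lifts of curves of $\CC$, (\ref{margulis}) gives
\[K\leq\ell(c)+\ell(c')+2d(\tilde c,\tilde c')\leq4d(\tilde c,\tilde c').\]
The element $a$ moves each point of $[x,ax]$ by less than $K/4$. So a lift that meets this segment is the axis of $a$, and then contains the segment. Thus $\alpha$ is disjoint from $\CC$ or is a curve of $\CC$. The same holds for $\beta$.

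If $[x,y]$ meets the axis of $a$, move $x$ to the intersection point. This preserves $\Gamma_x$ and does not increase $\delta(x)$ or $d(x,y)$. Do the same for $y$. We may now assume that the open segment $(x,y)$ meets neither axis.

Suppose first that $(x,y)$ meets no lift of $\CC$. Then $\alpha$, $\beta$ and the projection $p$ of $[x,y]$ lie in one piece. If $\alpha$ and $\beta$ are disjoint or equal there, apply Lemma \ref{barbell}. Otherwise, by (\ref{margulis}), they represent the same element up to inversion at a common point. Say $|\alpha|\leq|\beta|$. Extend $p$ along $\beta$ to that point, which adds at most $|\beta|/2$. Then replace $\beta$ by $\alpha$ and apply Lemma \ref{barbell}.

Suppose next that $(x,y)$ meets lifts of $\CC$, first at $x'$ and last at $y'$. Let $\tilde c$ be the lift through $x'$. Since $a\tilde c\neq\tilde c$,
\[\ell(c)\leq\eps|a|_{x'}\leq\eps\big(2d(x,x')+\delta(x)\big).\]
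Lemma \ref{barbell}, for $\alpha$ and $c$ with exponents $n$ and $1$, now gives
\[\log n\leq H\big((2+8\eps)\,d(x,x')+8n\delta(x)\big).\]
Add the corresponding inequality for $y$ and $y'$.
\end{proof}

\subsection{Encoding closed geodesics}

Choose a point $o\in\HH$ that lies on no axis. Join two points of $\Gamma o$ by a segment if its $d$-midpoint is strictly closer to them than to every other point of $\Gamma o$. This is the Gabriel graph $G$ of the orbit. Similar systems of loops, each made of two shortest paths, appear in \cite{EW}. We call the two halves of an edge \emph{spokes}, and assign each midpoint equivariantly to one of them.

At a point of a spoke other than the midpoint, the vertex of the spoke is the unique nearest orbit point. Hence edges meet only at vertices, and each spoke embeds in $M$. The graph $G$ is also connected. Indeed, suppose that $x,y\in\Gamma o$ are not joined. Then a third orbit point $z$ is within $d(x,y)/2$ of their midpoint. The strict triangle inequality gives $d(x,z),d(y,z)<d(x,y)$, and we conclude by induction on the discrete set of orbit distances.

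So $G/\Gamma$ is an embedded bouquet of essential, pairwise non-homotopic loops that carries $\Gamma$. It has at most $6g-3$ loops and cuts $M$ into discs. There are at most $E=12g-6$ spokes at $o$. Let $S$ be the set of $\gamma\in\Gamma$ such that $o$ and $\gamma o$ lie on a common face. Then $1\in S=S^{-1}$ and $|S|\leq E^2$. Let $\mathcal Z$ consist of one generator for each maximal cyclic subgroup that meets $S^{2E}\setminus\{1\}$. The sizes of $S^E$ and $\mathcal Z$ are bounded in terms of $g$.

\begin{prop}\label{encode}
Let $\sigma=\max\{(1+4\eps)H,1/K\}$ and $\kappa=2+\sigma K$. There is a number $n_*$, depending on the metric, with the following property. Every $\gamma\neq1$ with $\ell(\gamma)\leq T$ is conjugate to a product $z_1^{\nu_1}v_1\cdots z_r^{\nu_r}v_r$ with $z_i\in\mathcal Z$, $v_i\in S^E$, $\nu_i\in\mathbb Z$, and
\[r\leq\frac{10T}{K}+1,\qquad\prod_{i=1}^r(1+|\nu_i|)\leq n_*(e^{16}\kappa)^re^{\sigma T}.\]
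\end{prop}

\begin{proof}
The axis of $\gamma$ crosses $G$ transversely and avoids the vertices. Let $p_0,\dots,p_J=\gamma p_0$ be its successive crossings over one period. Write $p_j\in\gamma_je_j$, where $e_j$ is a spoke at $o$. We call $\gamma_j$ the \emph{label} and $e_j$ the \emph{type} of $p_j$. Then $\gamma_j^{-1}\gamma_{j+1}\in S$. After conjugating, $\gamma_0=1$ and $\gamma_J=\gamma$.

Group the crossings into nonempty \emph{windows} according to the integer part of $10\,d(p_0,p_j)/K$. There are $r\leq10T/K+1$ windows. The $i$th spans a segment $I_i$ of length less than $K/10$. Put $\delta_i=\min_{I_i}\delta$. Let $\eta_i$ be the label of its first crossing, and let $\eta_{r+1}=\gamma$.

\emph{Step 1: repeated types.} Suppose that $p_j$ and $p_{j'}$, with $j<j'$, lie in the $i$th window and have the same type. Put $u=\gamma_{j'}\gamma_j^{-1}$. Then $u\neq1$, since the axis meets a spoke at most once. The points $up_j$ and $p_{j'}$ lie on one spoke, so
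\[d(up_j,p_{j'})=\big|d(p_j,\Gamma o)-d(p_{j'},\Gamma o)\big|\leq d(p_j,p_{j'}).\]
It follows that $|u|_x<2K/5$ for all $x\in I_i$. Thus $\Gamma_x$ is the same group $A_i=\langle a\rangle$ for all $x\in I_i$, and $u=a^\nu$ for some $\nu$.

The path $[p_j,p_{j'}]\cup[p_{j'},up_j]$ projects to a closed curve that winds $\nu$ times around the annulus $\HH/A_i$. Decompose it into simple loops and backtracks. A simple loop winds at most once, so at least $|\nu|$ of these loops are essential. The second segment lies in a spoke, which embeds, so each essential loop meets the image of the first segment. It therefore has length at least $\delta_i$. Hence
\begin{equation}\label{twist}
|\nu|\,\delta_i\leq2d(p_j,p_{j'}).
\end{equation}

\emph{Step 2: one window.} Start at the first crossing of the $i$th window. Jump to the last crossing of the same type in the window, advance one crossing, and repeat until the window is exhausted. Each jump multiplies the label on the left by an element of $A_i$. Each advance multiplies it on the right by an element of $S$, and there are at most $E$ advances. Adding up (\ref{twist}) over the jumps, we obtain
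\[\eta_{i+1}=\eta_i\,z_i^{\mu_i}v_i,\qquad v_i\in S^E,\qquad|\mu_i|\,\delta_i\leq K/5.\]
If no type is repeated, then $\mu_i=0$ and $z_i\in\mathcal Z$ is arbitrary. Otherwise $z_i$ generates $\eta_i^{-1}A_i\eta_i$. In that case a repetition occurs among the first $E+1$ crossings of the window. So this group meets $S^{2E}\setminus\{1\}$, and we can take $z_i\in\mathcal Z$.

\emph{Step 3: collecting the twists.} Call the $i$th window \emph{deep} if $|\mu_i|>\sigma K$. A deep window has $\delta_i<1/(5\sigma)\leq K/5$. List the deep windows in order, and split the list into maximal runs on which $A_i$ is constant.

Within a run, each deep window multiplies the current label on the left by an element of the same group $A_i$, and on the right by $v_i$. We regard each intervening window as multiplying on the right by $z_i^{\mu_i}v_i$. Left and right multiplications commute, so all the left factors can be applied in the first window of the run. Thus $\gamma=\prod z_i^{\nu_i}v_i$, where
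\begin{itemize}
\item $\nu_i=\mu_i$ for a window that is not deep;
\item $|\nu_i|\leq\sum|\mu_{i'}|$, summed over the run, for the first window of a run;
\item $\nu_i=0$ for the other deep windows.
\end{itemize}

Suppose that the $q$th run has $r_q$ windows. Let $x_q$ minimize $\delta$ on their segments, and put $n_q=\lceil1/(\sigma\delta(x_q))\rceil$. The first exponent of this run satisfies
\[1+|\nu_i|\leq1+r_q\sigma Kn_q\leq\kappa^{r_q}n_q.\]
A window that is not deep has $1+|\nu_i|\leq\kappa$. So $\prod(1+|\nu_i|)\leq\kappa^r\prod n_q$.

By maximality of the runs, $\Gamma_{x_q}\neq\Gamma_{x_{q+1}}$. Since $n_q\delta(x_q)\leq2/\sigma$, Proposition \ref{thin} gives
\[\log n_q+\log n_{q+1}\leq2\sigma\,d(x_q,x_{q+1})+32.\]
The points $x_q$ occur in order on a segment of length at most $T$. The first and last $n_q$ are at most $n_*=\lceil1/(\sigma\min\delta)\rceil$. Summing over $q$ gives $\prod n_q\leq n_*e^{16r+\sigma T}$.
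\end{proof}

\subsection{Counting and proof of Theorem \ref{general}}\label{counting}

The lower bound is Lemma \ref{pants}(3). For the upper bound, note that the number of $(\nu_i)\in\mathbb Z^r$ with $\prod(1+|\nu_i|)\leq X$ is at most
\[X^{1+1/\kappa}\Big(\sum_{\nu\in\mathbb Z}(1+|\nu|)^{-1-1/\kappa}\Big)^r\leq X^{1+1/\kappa}(1+2\kappa)^r.\]
Proposition \ref{encode} therefore gives
\[h\leq\sigma+\frac\sigma\kappa+\frac{10}K\log\big(|\mathcal Z|\,|S^E|\,(1+2\kappa)\,e^{32}\kappa^2\big).\]
Now use $\sigma\leq(1+4\eps)H+1/K$, $\sigma/\kappa\leq1/K$ and $\kappa\leq3+5HK$.

For the last statement, apply Lemma \ref{graph} to two crossing geodesics that realize $K$. This gives a pair of pants with $\Lambda_P\leq2C_0K$. By Lemma \ref{pants}(3), $H_\emptyset K\geq(\log2)/(2C_0)$. So for $\CC=\emptyset$ the error term is $O(H_\emptyset)$. \qed

\subsection{Winding lengths and proof of (2) of Theorem \ref{hitchin}}\label{winding}

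From now on the lengths come from a Hitchin representation.

\begin{prop}\label{wind}
For every pants pair $(a,b)$ and all $n\geq k$ and $m\geq1$,
\[\ell(a^nb^m)=\ell(a^kb^m)+k\log n+O(1+n\ell(a)).\]
\end{prop}

\begin{proof}
Let $A,B$ be the lifts of $\rho(a),\rho(b)$ with positive eigenvalues, and let $W=B^m$. Use (\ref{positive}) with $x=a^+$, $y=b^+$ and the ordering (\ref{order}). Then $A$ is upper triangular, and equals $u_{ab^+}\in U_{>0}$ times a positive diagonal matrix. Likewise, $B$ is an element of $U_{>0}^{\,T}$ times a positive diagonal matrix. So all minors of $A$ and $W$ are nonnegative, and $W_{N1}>0$.

Rescale the basis by positive factors so that $A_{i,i+1}=1$ for all $i$. The diagonal entries of $A$ are $e^{O(\ell(a))}$. For $j>i+1$, a $2\times2$ minor gives $A_{ij}A_{i+1,i+1}\leq A_{i+1,j}$. Hence all entries of $A$ are at most $e^{O(\ell(a))}$.

We claim that
\begin{equation}\label{compare}
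\frac{W_{j1}}{W_{N1}}\leq\frac{A_{jN}}{A_{NN}},\qquad\frac{W_{Ni}}{W_{N1}}\leq\frac{A_{1i}}{A_{11}}.
\end{equation}
First take $z=b^ma^+$ and $z'=ab^+$, so that $b^+<z<z'$. By (\ref{positive}), $u_z\leq u_{z'}$ entrywise. The line of $\xi(z)=WF^+$ is spanned by the first column of $W$, and also by the last column of $u_z$. The line of $\xi(z')=AF^-$ is spanned by the last column of $A$, and also by that of $u_{z'}$. This gives the first inequality.

Next take $z=b^{-m}a^+$ and $z'=a^{-1}b^+$, so that $z'<z<b^+$. Now $u_z^{-1}\leq u_{z'}^{-1}$ entrywise. The hyperplane of $\xi(z)=W^{-1}F^+$ is the kernel of the last row of $W$, and also of the first row of $u_z^{-1}$. The hyperplane of $\xi(z')=A^{-1}F^-$ is the kernel of the first row of $A$, and also of that of $u_{z'}^{-1}$. This gives the second inequality.

Another $2\times2$ minor and (\ref{compare}) give
\[W_{ji}\leq W_{j1}W_{Ni}/W_{N1}\leq e^{O(\ell(a))}W_{N1}\]
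for all $i,j$. Since $A$ is triangular, each entry of $A^n$ is a sum of $O(n^k)$ products of $n$ entries of $A$. The products that use only diagonal and superdiagonal entries show that $(A^n)_{1N}\geq\binom nke^{-O(n\ell(a))}$. Therefore
\[\log\tr(A^nW)=k\log n+\log W_{N1}+O(1+n\ell(a))\qquad(n\geq k).\]
Subtract the case $n=k$, do the same for the pants pair $(a^{-1},b^{-1})$, and apply (\ref{length}).
\end{proof}

\begin{prop}\label{HP}
We always have $H_P\Theta_P\asymp1$. If $\Lambda_P/(1+\ell_3(P))\to\infty$, then $H_P\Theta_P\to1$ and $\Theta_P=o(\Lambda_P)$.
\end{prop}

\begin{proof}
We drop the subscript $P$. Let $w=\log(2+\Lambda/\ell_1)$, so that $\Theta\asymp1+\Lambda/w$. Take $a$ to be a shortest cuff and $n=k\lceil e^w\rceil$. Then $n\ell(a)=O(\Lambda)$, so $\ell(a^nb)\leq k\log n+O(1+\Lambda)$ by Proposition \ref{wind}. Hence $1/H=O(\Theta)$.

Conversely, take any pants pair and put $\lambda=\ell(a^nb^m)\geq\Lambda$. By Lemma \ref{pants}(1),
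\[\frac{\log(nm)}\lambda\leq\frac{2\log(2+\lambda/\ell_1)}\lambda\leq\frac{2w}\Lambda.\]
Together with $H\leq h\leq2$, this gives $H=O(1/\Theta)$.

Now let $\Lambda/(1+\ell_3)\to\infty$. Then $w(a)\to\infty$ for each cuff $a$, so $\Theta=o(\Lambda)$. Put $n_a=\lceil e^{w(a)}/w(a)\rceil$. We have $n_a\ell(a)=o(\Lambda)$ and $\log n_a\sim w(a)$, and eventually $k\leq n_a\leq e^{w(a)}$. By Proposition \ref{wind}, uniformly for $k\leq n\leq n_a$ and $k\leq m\leq n_b$,
\begin{equation}\label{range}
\begin{aligned}
\ell(a^nb^m)&=\ell(a^kb^k)+k\log(nm)+o(\Lambda),\\
\ell(a^nb)&=\ell(a^kb)+k\log n+o(\Lambda).
\end{aligned}
\end{equation}
The choice $n=n_a$, $m=n_b$ gives $1/H\leq(1+o(1))\Theta$.

For the reverse inequality, let $n,m\geq1$ be arbitrary, with $\lambda$ as before. Put $n'=\min\{n,n_a\}$ and $m'=\min\{m,n_b\}$. By monotonicity, (\ref{range}) and the definition of $\Theta$,
\[\Theta\log(n'm')\leq\lambda+o(\Lambda).\]
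Here an exponent smaller than $k$ is first replaced by $1$, at a cost of $O(\Theta)=o(\Lambda)$. If $n>n'$, then $n\leq\lambda/\ell(a)\leq e^{w(a)}\lambda/\Lambda$, and so
\[\log(n/n')\leq\log w(a)+\log(\lambda/\Lambda)\leq o(\log n')+\lambda/\Lambda.\]
Thus $\Theta\log(n/n')=o(\lambda)$, and likewise for $m$. We conclude that $\Theta\log(nm)\leq(1+o(1))\lambda$, uniformly in $n$ and $m$.
\end{proof}

\begin{proof}[Proof of (2) of Theorem \ref{hitchin}]
We have $\Delta_P\geq\Lambda_P/2$. So by (\ref{arcbound}), eventually every essential arc in $P$ has length at least $\Lambda_P/3$. A segment from a lift of $c\in\PP$ to another lift of a curve of $\PP$ starts with such an arc, in a pair of pants adjacent to $c$. Hence $\PP$ is $\eps$-separated with $\eps\to0$.

Of two elements with crossing axes, at least one is typical. The bound for arcs and Lemma \ref{pants}(4) thus give $K\geq\min_P\Lambda_P/3$. By Proposition \ref{HP}, $H_P\Lambda_P\to\infty$ for each $P$, so $H_\PP K\to\infty$. Theorem \ref{general} now gives
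\[h\sim H_\PP=\max_PH_P\sim1/\min_P\Theta_P.\qedhere\]
\end{proof}

\subsection{The second term and proof of (1) of Theorem \ref{hitchin}}

In this subsection, constants may also depend on $\PP$ and on the bounds for the cuff lengths. Take $n=\lceil\Delta/\log\Delta\rceil$. By Proposition \ref{wind}, for some pants pair one of $\frac12\ell(a^nb^n)$ and $\ell(a^nb)$ equals $\Delta+O(\Delta/\log\Delta)$. Lemma \ref{pants}(3) then gives
\[h\Delta\geq\log\Delta-\log\log\Delta-O(1).\]

For the upper bound we follow the idea in \cite{Z1} of separating the arcs that wind in collars from those that travel between collars. We choose the collars so that these arcs do not overlap and the collar boundaries have bounded length.

For each cuff $a$ of each $P$, choose a pants pair $(a,b)$. Let $z$ be the point given by Lemma \ref{coherent} for the coherent elements $a$ and $a^kb$. It does not depend on the representation, and it projects to the interior of $P$. By Proposition \ref{wind},
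\[|a|_z\leq\ell(a^{k+1}b)-\ell(a^kb)=O(1).\]
We saw in Section \ref{winding} that $K\to\infty$. So the segments $[z,az]$ project to shortest loops at their base points, which are simple. They are pairwise disjoint by (\ref{margulis}). They cut $M$ into annuli around the curves of $\PP$ and a union $V$ of smaller pairs of pants. Each lifted annulus is the convex hull of two $\langle a\rangle$-orbits. Hence a typical closed geodesic that meets an annulus is a cyclic concatenation of arcs in the annuli and essential arcs in $V$. By (\ref{arcbound}), each of the latter has length at least $\Delta-O(1)$.

There is $R_0$ such that every geodesic segment in $V$ of hyperbolic length $R_0$ carries a non-cyclic group. To see this, recall that the interior of a pair of pants contains no compact geodesic lamination. So every complete geodesic in $V$ crosses itself. By compactness, every segment in $V$ of some fixed hyperbolic length contains a simple loop, which is homotopic to a cuff. If a long segment carried only a cyclic group, its lift would therefore stay within bounded hyperbolic distance of a single lift of a cuff. A long enough segment with this property enters the annulus, a contradiction. By Lemma \ref{graph}, each segment in $V$ of hyperbolic length $R_0$ thus has $d$-length at least a constant times $\Delta$.

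Slide the ends of all the arcs along the boundary loops to the base points. Give each resulting homotopy class of paths a \emph{weight}, namely the infimum of the $d$-lengths of the arcs that produce it. A closed geodesic is determined by its sequence of classes, and its length is at least the sum of their weights. For $0<\sigma\leq1$, let $\Sigma_V$ and $\Sigma_A$ be the sums of $e^{-\sigma\cdot\text{weight}}$ over the classes in $V$ and in the annuli.

There are $O(e^i)$ classes in $V$ with hyperbolic length in $[i,i+1)$. Their weights are at least $\max\{\Delta-C,\ C^{-1}(i-C)\Delta\}$. So $\Sigma_V=O(e^{-\sigma\Delta})$ once $\sigma\Delta$ is large. In an annulus, we have
\[|n-n'|\,\ell(a)\leq d(x,a^ny)+d(x,a^{n'}y).\]
So $O(1+T)$ classes have weight at most $T$, and $\Sigma_A=O(1/\sigma)$.

Choose $\sigma\Delta=\log\Delta-\log\log\Delta+C_1$. Then $\Sigma_V\Sigma_A=O(e^{-C_1})$, which is less than $1$ for a large constant $C_1$. The sum of $e^{-\sigma\ell(\gamma)}$ over the typical geodesics that meet an annulus is at most $\sum_r(\Sigma_V\Sigma_A)^r<\infty$. The closed geodesics inside $V$ have growth rate $O(1/\Delta)$, and the multiples of curves of $\PP$ have growth rate zero. Hence $h\leq\sigma$ for large $\Delta$. \qed

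\subsection{Minimal pants decompositions and proof of (3) of Theorem \ref{hitchin}}

\begin{lem}\label{minimal}
Let $\PP=\{c_1,\dots,c_{3g-3}\}$ be minimal. For every pair of pants $Q$ in $M$, there is a pair of pants $P$ of $\PP$ with $\Lambda_P=O(\Lambda_Q)$ and $\ell_1(P)\leq\ell_1(Q)$.
\end{lem}

\begin{proof}
Let $c_i$ be the first curve of $\PP$ that equals or crosses a fixed shortest cuff of $Q$. By minimality, $\ell(c_i)\leq\ell_1(Q)$. Let $a$ represent $c_i$. There are a point $x$ and an element $b$ not commuting with $a$ such that $|a|_x+|b|_x\leq2\Lambda_Q$. If $c_i$ is the cuff, this follows from Lemmas \ref{coherent} and \ref{pants}(2). Otherwise, take $x$ to be a crossing point.

For $j\geq i$, the lifts of $c_1,\dots,c_j$ cut $\HH$ into closed convex regions. Let $\Omega$ be the union of the two regions adjacent to the axis of $a$. Suppose that $b$ does not commute with $a$ and that $|a|_x+|b|_x\leq R$. We claim that one of these two regions contains a point $x'$, and is preserved by an element $b'$ not commuting with $a$, such that
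\[|a|_{x'}+|b'|_{x'}\leq R':=2R+\ell(c_j).\]

Each $y\in\{x,bx,b^{-1}x\}$ has $|a|_y\leq2R$. Suppose that some such $y$ is not in the interior of $\Omega$. Then $y$ lies in the closed half-plane beyond a boundary line of $\Omega$. The element $a$ moves this half-plane off itself, so $[y,ay]$ meets that line at a point $x'$, and $|a|_{x'}\leq|a|_y$. Let $b'$ generate the stabilizer of the line. Its length is at most $\ell(c_j)$.

Suppose instead that all three points are in the interior of $\Omega$. Then two of them lie in the same region. None of them lies on the axis of $a$, since otherwise another would lie on a different lift of $c_i$. It follows that $b^2$ preserves the region containing $x$. Take $x'=x$ and $b'=b^2$. This proves the claim.

By Lemma \ref{graph}, some piece $Y$ of $\{c_1,\dots,c_j\}$ adjacent to $c_i$ contains a pair of pants $Q'$ with $\Lambda_{Q'}\leq C_0R'$. If $Y$ is a pair of pants, take $P=Y$. If not, some cuff of $Q'$ is non-peripheral in $Y$. Then $\ell(c_{j+1})\leq C_0R'$ by minimality, and we repeat the argument with $j+1$, $x'$, $b'$ and $R'$. Starting from $j=i$ and $R=2\Lambda_Q$, this process stops after at most $3g-3$ steps.
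\end{proof}

By Theorem \ref{general} and Proposition \ref{HP},
\[1/h\asymp\inf_Q\Theta_Q\asymp\inf_Q\Psi(\Lambda_Q,\ell_1(Q)),\]
where $Q$ ranges over all pairs of pants in $M$. By Lemma \ref{minimal} and the properties of $\Psi$, restricting the last infimum to the pairs of pants of $\PP$ changes it by a bounded factor. This proves (3) of Theorem \ref{hitchin}. \qed

\appendix

\section{Trace formulas and proof of Proposition \ref{goldman}}\label{app}

We recall Goldman's parameters from \cite[Section 4]{Go}, in the notation of \cite{Z1}. Let $A,B,C$ be the holonomies of the cuffs, with $CBA=I$. Let $\lambda_X$ be the least eigenvalue of $X$, and $\tau_X$ the sum of the other two. Put
\[p=\frac1s\sqrt{\frac{\lambda_B}{\lambda_C\lambda_A}},\qquad q=\frac1s\sqrt{\frac{\lambda_C}{\lambda_A\lambda_B}},\]
\[\rho_1=1+\frac{\tau_A}p+\frac1{\lambda_Ap^2},\qquad\rho_2=1+\frac{\tau_B}q+\frac1{\lambda_Bq^2},\]
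\[\rho_3=1+\sqrt{\frac{\lambda_B\lambda_C}{\lambda_A}}\,\tau_Cs+\frac{\lambda_B}{\lambda_A}s^2.\]
In \cite{Z1}, $t$ is replaced by $r=t\rho_2$. This leads to the same Goldman sequences.

Goldman's hexagon has as vertices the repelling points $e_1,e_2,e_3$ of $A,B,C$, together with
\[f_1=(-1,\rho_3/t,\rho_2/2),\qquad f_2=(t,-1,\rho_1/2),\qquad f_3=(2,2,-1).\]
Up to positive scalars, $A$ sends $e_3,f_2$ to $f_3,e_2$, and $B$ sends $e_1,f_3$ to $f_1,e_3$. With the eigenvalues, these conditions give
\[A=\begin{pmatrix}\lambda_A&t\lambda_A+p\rho_1&2p\\0&p+\tau_A&2p\\0&-p\rho_1/2&-p\end{pmatrix},\qquad
B=\begin{pmatrix}-q&0&-2q\\q\rho_3/t&\lambda_B&2\lambda_B+2q\rho_3/t\\q\rho_2/2&0&q+\tau_B\end{pmatrix}.\]
The pair $(A,B^{-1})$ is a pants pair. The traces $T_+=\tr(AB^{-1})$ and $T_-=\tr(A^{-1}B)$ are
\begin{align*}
T_+={}&\lambda_A\lambda_B(q+\tau_B)+\frac{p+\tau_A+\lambda_A\rho_3}{\lambda_B}+\lambda_Bpq(\rho_1-1)(\rho_2-1)\\
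&+\lambda_A\lambda_Bq\rho_2t+\frac{p\rho_1\rho_3}{\lambda_Bt},\\
T_-={}&\lambda_A(p+\tau_A)(q+\tau_B)+\lambda_A\lambda_Bp(\rho_1-1)+\frac{q(\rho_2-1)}{\lambda_A}\\
&+\lambda_Apq\Big(\rho_3+\rho_2t+\frac{\rho_1\rho_3}t\Big).
\end{align*}
Camacho-Cadena \cite{Ca} computed the figure eight trace in Fock--Goncharov coordinates, and showed that it is proper when the boundary invariants are fixed.

Write $f\approx f'$ if $\log(f/f')=O(1+\ell_3)$. Both traces are Laurent polynomials with positive coefficients in $s$, $t$, the $\sqrt{\lambda_X}$ and the $\tau_X$. So, up to $\approx$, we may set every $\lambda_X=1$ and every $\tau_X=2$. Then $p=q=1/s$ and $\rho_i=(1+s)^2$. With $u=t/(1+s)$, we obtain
\[T_+\approx3+\frac{(1+s)^3}{s}\cdot\frac{(1+u)^2}u,\qquad T_-\approx3+\frac{(1+s)^3}{s^2}\cdot\frac{(1+u)^2}u.\]
Therefore
\begin{equation}\label{traces}
T_+T_-\approx e^{2F_P},\qquad T_++T_-\approx e^{2D_P}.
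\end{equation}

Now let $(a,b)$ be any pants pair, identified with its holonomy. The traces of $a^{\pm1}$, $b^{\pm1}$ and $(ab^{-1})^{\pm1}$ are $\approx1$, and the trace of every element is at least $3$. The Cayley--Hamilton identity $a^2=(\tr a)\,a-(\tr a^{-1})I+a^{-1}$ thus gives
\[\tr(a^2b)\approx\tr(ab),\qquad\tr(a^2b^{-1})\approx\tr(a^{-1}b^{-1}),\]
\[\tr(a^2b^2)\approx\tr(ab)+\tr(a^{-1}b^{-1}).\]
The same relations hold with $a$ and $b$ exchanged, or both inverted. By the second relation, each of the three figure eights and its inverse have traces $\approx T_+$ and $\approx T_-$, in some order. Proposition \ref{goldman} now follows from the other two relations, (\ref{length}) and (\ref{traces}). \qed

\begin{remark}\label{sharp}
Consider hyperbolic structures on $M$ in which all cuffs have the same length $l\to\infty$. Here $s=1$ and $\rho_i=\rho:=2+2\cosh(l/2)$. The six vertices of the hexagon lie on a conic, which gives $t+\rho/t=\rho^2-3\rho$. So $D_P\asymp l\to\infty$ and $\Phi_P\to\infty$, while $h=1$. Thus Theorem \ref{main}(3) fails if one assumes only that $D_P\to\infty$ and $\ell_3=O(D_P)$. The same example shows that minimality cannot be dropped from Theorem \ref{main}(4).
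\end{remark}

\end{document}
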